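# Localization at the oracle rate in random geometric graphs with a monotone affinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of $n$ uniform points of $[0,1]^d$, $d\ge2$, from a graph in which two points at distance $t$ are joined with probability $g(t/r)$. The affinity $g$ is known, non-increasing, compactly supported and regular near the origin. Elsewhere it may have arbitrary jumps and cusps. We give a polynomial-time procedure whose maximum error is, up to a constant, that of an oracle who localizes each point knowing all the others. A matching lower bound holds for every such $g$. The result covers all radii below a small constant for which the expected degree exceeds $(\log n)^{C\log\log n}$. For the classical random geometric graph, the optimal error is therefore of order $\log n/(nr^{d-1})$. In a square of area $n$ with connection radius $n^\alpha$, this is $n^{-\alpha}\log n$, whereas the best previous bound was $n^{1/2-4\alpha/3}\vee\sqrt{\log n}$.

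## 1 Introduction

### 1.1 Latent localization problem

Let $X_1,\dots,X_n$ be independent and uniform in $[0,1]^d$. We only observe a graph whose edges are conditionally independent, with
$$\mathbb P(A_{ij}=1\mid X)=g(|X_i-X_j|/r).\tag{1}$$
The degrees are of order $k=nr^d$. The goal is to localize every point, so we use the loss
$$d_\infty(\hat X,X)=\min_Q\max_{i\le n}|\hat X_i-QX_i|,$$
where $Q$ ranges over the symmetries of the cube.

*Example 1: Random geometric graph.* For $g=\mathbf 1_{[0,1]}$, two points are adjacent exactly when they are within distance $r$. Recovering them is the problem of sensor localization from connectivity alone [2, 8, 9].

*Example 2: Unreliable links.* For $g=\gamma\mathbf 1_{[0,1]}$ with $0<\gamma<1$, each edge of Example 1 is seen with probability $\gamma$.

*Example 3: Fading links.* For $g(s)=\gamma(1-s)_+^\beta$, the connection probability vanishes continuously at the edge of the range.

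Giraud, Issartel and Verzelen [11] showed that the optimal maximum error on the circle is $\sqrt{\log n/n}$ for bi-Lipschitz affinities. None of the three examples is of that kind. Their singularities can carry much more information than a bounded slope. Their short range allows errors to accumulate across the domain. We ask for the optimal accuracy for a given affinity, and whether it can be reached efficiently.

### 1.2 Our contribution

If all positions but one were known, the last would be a location parameter. Its estimation error at confidence $1-1/n$ would be of order $r\sigma$, where $\sigma$ is a Hellinger modulus of $g$ defined in Section 2. We prove that $r\sigma$ remains the optimal error when no position is known, and that it is attained in polynomial time.

| Affinity | Optimal maximum error |
|---|---|
| any $g$ with a jump (Examples 1 and 2) | $r\log n/k$ |
| Example 3, $0<\beta<1$ | $r(\log n/k)^{1/(1+\beta)}$ |
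| Example 3, $\beta=1$ | $r(\log n/(k\log k))^{1/2}$ |
| finite Fisher information (Example 3, $\beta>1$) | $r(\log n/k)^{1/2}$ |

The proof has to overcome two difficulties.

First, re-estimating each point from its neighbours removes individual errors, but does not quickly remove a smooth deformation of the whole configuration. We show that such a deformation can be read from the curvature of the estimated neighbourhoods, through an exact identity (Lemma A.1). Combined with a score function adapted to $g$, this gives an iteration that reaches the oracle rate on patches of size $r$.

Second, the patches must be merged. Their errors are dependent and biased, and a chain of patches across the cube has $1/r$ links. We enlarge the patches in $O(\log\log n)$ rounds. In each round the bias is a pure dilation by symmetry, and the fluctuations are averaged over a fan of segments.

### 1.3 Related work

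**Reconstruction of random geometric graphs.** Arias-Castro, Channarond, Pelletier and Verzelen [2] and Díaz, McDiarmid and Mitsche [9] estimate Euclidean distances through graph distances. Their error bounds are at least of the order of the connection radius. Dani, Díaz, Hayes and Moore [8] went below that scale. In a square of area $n$ with radius $n^\alpha$, their error is $O(n^{1/2-4\alpha/3})$ for $\alpha<3/8$, and $O(\sqrt{\log n})$ for larger $\alpha$. To our knowledge this was the best bound available. We obtain the optimal order $n^{-\alpha}\log n$ for every $\alpha\in(0,1/2)$, which is far below the spacing between points.

**One-dimensional models and seriation.** The rate of [11] was reached in polynomial time for linear seriation in [16]. Computational gaps for other affinities appear in [5], and the role of boundary decay in ordering rates is studied in [17]. Our oracle property fails on the line (Proposition 4.2).

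**Unknown manifolds.** The papers [10, 12, 13] estimate distances on an unknown manifold for bi-Lipschitz affinities of fixed range. The best of their rates is $n^{-2/(d+5)}$, up to logarithms. They allow a more general space than ours, and a less general affinity.

**Borrowed ideas.** Refining a rough estimate on split samples follows [11]. Common-neighbour counts are used as in [8, 12]. Our triangulation rule is built from robust tests in the style of [6, 14], and the non-regular rates for a single location parameter are classical [15]. Stitching patches is standard in sensor localization [7]. Lemma A.1 is an infinitesimal counterpart of the Beckman–Quarles theorem [4], and Lemma A.2 is a Korn-type representation in the spirit of [18]. The induction over scales is inspired by [1, 3].

### 1.4 Notation and organization of the paper

The constants $c,C$, and those implicit in $\lesssim,\asymp,O(\cdot)$, depend only on $d$ and $g$. We take $n$ large. An event holds *whp* if it fails with probability at most $n^{-B}$, where $B$ can be made arbitrarily large by adjusting constants. Union bounds over polynomially many such events are implicit. The ball of radius $\rho$ at the origin is $B_\rho$, and $d\theta$ is the uniform probability on the unit sphere. We fix a smooth radial probability density $\kappa$ supported in $B_1$, and set $\kappa_b=b^{-d}\kappa(\cdot/b)$.

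Section 2 defines the oracle rate. Section 3 presents the procedure and its guarantee, Section 4 the lower bounds, and Section 5 some open questions. Proofs are in the appendices.

## 2 Model assumptions and oracle rate

### 2.1 Statistical setting

Put $q=\arcsin\sqrt g$. The Hellinger affinity between the Bernoulli laws with parameters $g(s)$ and $g(s')$ is $\cos(q(s)-q(s'))$.

**Setting 1.** The graph follows (1) with $d\ge2$, and $g$ and $r$ are known. The function $g:[0,\infty)\to[0,1]$ is non-increasing, positive on $[0,1)$ and zero on $(1,\infty)$. For some $a\in(0,1/4]$, the function $q$ is locally absolutely continuous on $(0,2a]$ and $\int_0^{2a}q'(s)^2s^{d-1}ds<\infty$.

The last condition only concerns an arbitrarily small neighbourhood of the origin. We set $g(s)=g(0)$ for $s<0$. Running times are for fixed $d$, with real arithmetic and evaluations of $g$ at unit cost.

### 2.2 Oracle rate

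Define
$$\mathcal H(t)=\int_{\mathbb R^d}\big(q(|z|)-q(|z-te_1|)\big)^2dz,\qquad \sigma=\inf\{t>0:\ k\,\mathcal H(t)\ge\log n\}.$$
Up to constants, $k\mathcal H(t)$ is the error exponent for testing between two positions of one vertex at distance $rt$, when all other positions are known. We also use the one-dimensional quantity
$$\omega(t)=\int_a^\infty(q(s)-q(s+t))^2ds .$$

**Lemma 2.1.** There is $t_0>0$ such that, for $0<t\le t'\le t_0$,
$$\mathcal H(t)\asymp\omega(t),\qquad t^2\lesssim\omega(t)\lesssim t,\qquad \omega(t')\ge\frac{t'}{4t}\,\omega(t).$$

When $k/\log n$ is large, it follows that
$$\frac{\log n}{k}\lesssim\sigma\lesssim\sqrt{\frac{\log n}k},\qquad k\,\omega(t)\gtrsim\frac t\sigma\log n\quad\text{for }\sigma\le t\le t_0.\tag{2}$$

## 3 Refine-and-Merge algorithm

### 3.1 Main result

**Theorem 3.1.** In Setting 1, assume that $n\ge C$, $r\le c$ and $k\ge(\log n)^{C\log\log n}$. There is a randomized polynomial-time estimator such that, with probability at least $1-n^{-2}$,
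$$d_\infty(\hat X,X)\le C\,r\sigma .$$

Theorem 4.1 below gives the matching lower bound. If $g$ has a jump at a positive distance, then $\omega(t)\asymp t$. In Example 3, $\omega(t)$ is of order $t^{1+\beta}$, $t^2\log(1/t)$ or $t^2$, according as $\beta<1$, $\beta=1$ or $\beta>1$. This yields the table of Section 1.2 and the following special case.

**Corollary 3.2.** For the random geometric graph, in the range of Theorem 3.1, the optimal maximum error is of order $\log n/(nr^{d-1})$. It is attained in polynomial time.

We now measure lengths in units of $r$. The points $x_i=X_i/r$ lie in $\Omega=[0,L]^d$, where $L=1/r$, and have density $k$. We put
$$\varepsilon_0=k^{-1/(5d)}.$$
The degree assumption implies that $\log n=k^{o(1)}$.

We set aside a Poisson$(n/2)$ number of vertices and split them at random into *layers*, which are independent Poisson processes. A layer is *fresh* if it has not been used yet. A *label* is an estimated position, expressed in an unknown frame. Ties are broken by independent uniform tags attached to the vertices.

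Steps 2 and 3 are local, and we analyse them for layers extended to all of $\mathbb R^d$. Statements about all vertices then refer to a ball of radius of order $n$ around $\Omega$. The boundary of $\Omega$ is handled in the final step.

### 3.2 Step 1: triangulation

Suppose that some vertices $j$ of a layer have labels $y_j$ with accuracy $\varepsilon$. Let $A_j$ be their adjacencies to a new vertex. For $z$ in a cubic grid with covering radius $\varepsilon$, set
$$I_j(z)=\big[g(|y_j-z|+4\varepsilon),\ g(|y_j-z|-4\varepsilon)\big].$$
Given grid points $z,z'$, keep the indices $j$ for which $I_j(z)$ and $I_j(z')$ are disjoint. Let $p_j\in I_j(z)$ and $p_j'\in I_j(z')$ be the closest endpoints, and put
$$\Lambda(z,z')=\prod_j\left(\frac{\mathrm{Ber}_{p'_j}(A_j)}{\mathrm{Ber}_{p_j}(A_j)}\right)^{1/2}.$$
Discard $z$ if $\Lambda(z,z')\ge n^C$ for some $z'$. If the remaining set is non-empty with diameter at most $(C_0-1)\varepsilon$, return one of its points. Otherwise return no label. All grid points farther than 2 from the labels behave identically, so the rule takes polynomial time.

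**Proposition 3.3.** There are constants $c_0,C_0$ with the following property. Let the layer have intensity $k'$, with $\varepsilon\le c_0$ and $k'\omega(\varepsilon)\ge\log n$. Suppose that $|y_j-\Sigma x_j|\le\varepsilon$ for a similarity $\Sigma$ whose ratio is within $\varepsilon$ of 1. Suppose also that all vertices of the layer in a set $D$ are labelled, where $D$ is a ball of radius at least 10 or a cube of side at least 20.

Consider a vertex at $x$ whose edges to the layer were not used to compute the labels. Whp, any label returned is within $C_0\varepsilon$ of $\Sigma x$, and a label is returned if $\operatorname{dist}(x,D)\le c_0$.

### 3.3 Step 2: refined local estimation

Triangulation loses a constant factor, and the next step gains one. Call a layer *$\varepsilon$-charted* if there is an isometry $O$ such that every vertex with $Ox_j\in B_{20}$ is labelled, all labels lie in $B_{21}$, and $|y_j-Ox_j|\le\varepsilon$.

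**Proposition 3.4.** Let $\varepsilon\le c$ and $k'\omega(\varepsilon)\ge C\log n$. From an $\varepsilon$-charted layer of intensity at least $k'/4$, and $O(1)$ fresh layers of intensity $k'$, one can compute a new layer that is whp $\varepsilon/2$-charted. The two frames differ by $O(\varepsilon)$ on $B_{40}$.

Iterating gives accuracy $O(\sigma)$ in a patch. Averages of many positions can be estimated more accurately than single positions, and this will pay for the losses in merging. To each vertex $v$ of a layer $P_*$, we attach a probability vector $\pi_v$ on another layer $P_\sharp$. It is computed from a graph neighbourhood of $v$ of bounded radius. The *beacon* of $v$ is
$$b_v=\sum_j\pi_v(j)x_j.$$

**Definition 3.5.** Fix a large constant $K$. An *$(\ell,\eta)$-atlas* is a rule assigning to each $v\in P_*$ a set $N_v\subset P_*$ and a chart $\phi_v:N_v\to\mathbb R^d$, with two properties.

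1. The rule only sees the graph within $K\ell$ hops of $v$, together with layer indices and tags.
2. There is a deterministic $\lambda\in[0.9,1.1]$ such that the following holds whp for every $v$. The set $N_v$ contains all $w$ with $|b_w-b_v|\le\ell$ and none with $|b_w-b_v|>2\ell$. For some isometry $O_v$, we have $|\phi_v(w)-\lambda O_vb_w|\le\eta$ on $N_v$.

**Proposition 3.6.** There are beacons with $|b_v-x_v|\lesssim\varepsilon_0$ whp, and a $(2,C\sigma\varepsilon_0)$-atlas with $\lambda=1$. In the frame of each chart, the construction also labels the vertices of $P_\sharp$ within distance 2 of $x_v$, with error $O(\sigma)$.

### 3.4 Step 3: enlarging the charts

**Proposition 3.7.** Suppose that we have an $(\ell,\eta)$-atlas with $2\le\ell\le L$, $\eta\le\varepsilon_0$ and $|\lambda-1|\le0.05$. For any $m$ with $2\le m\le(\ell/\varepsilon_0)^{1/5}$, one can compute an $(m\ell,C\eta\log n)$-atlas. Its dilation satisfies $|\lambda'-\lambda|\lesssim\eta/\ell$.

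The radius is raised to a power, while the error is only multiplied by a logarithm.

### 3.5 Final merging step

> **Refine-and-Merge procedure**
>
> A) Chart each patch roughly from common-neighbour counts. Iterate Step 2 to obtain the first atlas.
>
> B) Iterate Step 3 to obtain atlases at all radii up to order $L$.
>
> C) Carry every interior beacon into one central chart, through a chain of charts with geometrically decreasing radii. Deduce labels for the interior of $P_\sharp$.
>
> D) Label all vertices by Step 1, and fit the resulting cloud to the cube.

The proofs in Appendix B specify each operation.

## 4 Minimax lower bound

**Theorem 4.1.** Under the assumptions of Theorem 3.1, there is $c>0$ such that
$$\sup_{\hat X}\ \mathbb P\big(d_\infty(\hat X,X)\le c\,r\sigma\big)\longrightarrow0\qquad(n\to\infty).$$
This remains true if all but $\lceil n^{1/4}\rceil$ positions are revealed.

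The bound holds for each fixed $g$, so Theorem 3.1 is optimal for every affinity separately. The assumption $d\ge2$ cannot be removed.

**Proposition 4.2.** Let $d=1$, $g=\mathbf 1_{[0,1]}$, and let $1/r\ge2$ be an integer. For large $n$, every estimator has error at least $cr/\sqrt n$ with probability at least $1/4$.

For fixed $r$, this is much larger than the oracle rate $\log n/n$.

## 5 Discussion

In dimension at least two, ignorance of the other $n-1$ positions costs only a constant factor, whatever the singularities of the affinity. There is no computational gap in the regime considered.

Three restrictions remain. We do not cover degrees between the connectivity threshold $\log n$ and $(\log n)^{C\log\log n}$, because each round of Step 3 loses a logarithm. In contrast with [11], we assume that $g$ is known, and adaptation to its singularities is open. Finally, we use uniform sampling, in particular to show that the bias of a chart is a dilation.

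## Appendix A. Three geometric lemmas

The *strain* of a vector field $f$ is $\mathcal E(f)=\frac12(Df+Df^\top)$. An *infinitesimal motion* is a map $J(z)=Nz+b$ with $N$ skew-symmetric. If $|J|\le\varepsilon\le\rho$ on $B_\rho$, then $\mathrm{id}+J$ is within $O(\varepsilon^2/\rho)$ of an isometry on $B_\rho$.

**Lemma A.1.** For $b\in(0,1]$ and $z\in\mathbb R^d$, there is a symmetric-matrix-valued function $W_z(x,s,\theta)$, defined for $s\in[a/2,2]$, with the following properties. It vanishes unless $|x+s\theta-z|\le b$, and its $C^1$ norm is $O_b(1)$. For every $s$, every vector $u$ and every bounded field $f$,
$$\int W_z\,(\theta\cdot u)\,d\theta=0,\qquad \iint W_z\ \theta\cdot f(x+s\theta)\,d\theta\,dx=\mathcal E(f*\kappa_b)(z).$$

*Proof.* Let $\mathcal L=\Delta_\theta+d-1$, where $\Delta_\theta$ is the spherical Laplacian. This operator is self-adjoint and annihilates linear functions of $\theta$. For smooth $f$, the product rule gives
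$$\mathcal L\big[\theta\cdot f(x+s\theta)\big]=s\big[2\operatorname{tr}\mathcal E(f)-(d+1)\theta^\top\mathcal E(f)\theta\big]+s^2\,\theta\cdot\big(\Delta f-D^2f[\theta,\theta]\big),\tag{3}$$
where the derivatives of $f$ are evaluated at $x+s\theta$.

The map sending a symmetric matrix $E$ to the function $2\operatorname{tr}E-(d+1)\theta^\top E\theta$ is injective. Indeed, if the function vanishes, then $E=\mu I$ and $(d-1)\mu=0$. Hence there is an even matrix-valued polynomial $\Pi$ such that, for all symmetric $E$,
$$\int\Pi(\theta)\big[2\operatorname{tr}E-(d+1)\theta^\top E\theta\big]d\theta=E.$$
Take $W_z=s^{-1}\mathcal L[\kappa_b(z-x-s\theta)\Pi(\theta)]$. The first identity follows from self-adjointness. For the second, move $\mathcal L$ onto the other factor, apply (3), and change variables to $x'=x+s\theta$. At fixed $x'$, the last term of (3) is odd in $\theta$ and contributes nothing. What remains is $\int\kappa_b(z-x')\mathcal E(f)(x')dx'$. Bounded fields follow by mollification. ∎

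**Lemma A.2.** For a field $\xi$ of symmetric matrices on $B_\rho$ and $z\in B_\rho$, let
$$\mathcal K\xi(z)=\int\nabla\kappa_\rho(y)\int_0^1(z-y)^\top\xi\big(z+t(y-z)\big)(z-y)\,dt\,dy-\Big(\int\kappa_\rho\xi\Big)z .$$
Then $\mathcal K\mathcal E(f)=f-J$, where $J$ is an infinitesimal motion of size $O(\|f\|_\infty)$ on $B_\rho$. Moreover $\mathcal KI(z)=z$, and $\mathcal K$ commutes with orthogonal changes of frame. Its kernel is $O(|z-z'|^{1-d})$, with gradient $O(|z-z'|^{-d})$. In particular, $\|\mathcal K\xi\|_\infty\lesssim\rho\|\xi\|_\infty$.

*Proof.* For $\xi=\mathcal E(f)$, the inner integral is $(f(z)-f(y))\cdot(z-y)$. Integrating by parts in $y$ turns the first term into
$$f(z)+\Big(\int\kappa_\rho Df^\top\Big)z-\int\kappa_\rho(y)\big(f(y)+Df(y)^\top y\big)dy.$$
The second term of $\mathcal K$ removes the symmetric part of the matrix. Another integration by parts bounds $J$. Taking $f=\mathrm{id}$ gives $\mathcal KI$, and equivariance holds because $\kappa$ is radial. For the kernel bounds, substitute $z'=z+t(y-z)$. Then $dy=t^{-d}dz'$, and only $t\ge|z-z'|/(2\rho)$ contributes. ∎

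**Lemma A.3.** Let $T_sf(x)=d\int\theta\theta^\top f(x+s\theta)\,d\theta$. Then $T_s$ fixes affine fields. Uniformly in $s,s'\in[a/2,2]$,
$$\|T_sT_{s'}(f-f*\kappa_b)\|_\infty\le o(1)\|f\|_\infty\qquad(b\to0).$$

*Proof.* The first claim follows from $d\int\theta\theta^\top d\theta=I$ and parity. The map $(\theta,\theta')\mapsto s\theta+s'\theta'$ is a submersion outside the null set $\{\theta=\pm\theta'\}$. Cut off a small neighbourhood of this set smoothly. The convolution kernel of $T_sT_{s'}$ becomes the sum of a measure with arbitrarily small total variation and a compactly supported density bounded in $C^1$, uniformly in $s,s'$. The density contributes $O(b)\|f\|_\infty$. ∎

## Appendix B. Proofs of main results

We use two standard facts about a Poisson layer of intensity $k'$.

The first is Bernstein's inequality. If the points carry independent marks $F_j$ with $|F_j|\le M$ and $\int\mathbb E[F^2\mid x]dx\le V$, then whp
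$$\Big|\frac1{k'}\sum_jF_j-\int\mathbb E[F\mid x]\,dx\Big|\lesssim\sqrt{\frac{V\log n}{k'}}+\frac{M\log n}{k'}.\tag{4}$$

The second is the relative Vapnik–Chervonenkis inequality. Consider the sets defined by boundedly many polynomial inequalities of bounded degree, inside a region of polynomial volume. Whp, every such set of volume $V\ge C\log n/k'$ contains at least $k'V/2$ points.

All integrals in the procedure have bounded dimension and are computed by Riemann sums of polynomial size.

### B.1 Proof of Lemma 2.1

We have $\int_a^\infty(q(s)-q(s+t))ds=\int_a^{a+t}q\asymp t$. The Cauchy–Schwarz inequality and the boundedness of $q$ give $t^2\lesssim\omega(t)\lesssim t$. The function $\omega$ is non-decreasing, and $\omega(2t)\le4\omega(t)$.

The increments of $q$ all have the same sign. Hence, for an integer $m$ with $mt\le t_0$,
$$\omega(mt)\ge m\int_{a+mt}^\infty(q(s)-q(s+t))^2ds\ge m\Big(\omega(t)-t^2\int_a^{a+2t_0}q'^2\Big)\ge\frac m2\omega(t),$$
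provided that $t_0$ is small. Taking $m=\lfloor t'/t\rfloor$ proves the last claim.

In $\mathcal H(t)$, the region $|z|\le3a/2$ contributes $O(t^2)$, because $q(|\cdot|)\in H^1(B_{2a})$. The rest contributes $O(\omega(2t))$ by monotonicity. Conversely, $|z-te_1|\ge|z|+t/2$ on a fixed cone, so $\mathcal H(t)\gtrsim\omega(t/2)$. ∎

For a step size $h$, write $s_m=a+mh$ and $\Delta_m=q(s_m)-q(s_{m+1})$. Monotonicity also gives
$$\omega(h)\le4h\sum_{m\ge0}\Delta_m^2.\tag{5}$$

### B.2 Proof of Proposition 3.3

Condition on all positions and labels. Let $z_0$ be a grid point within $\varepsilon$ of $\Sigma x$. Since $g$ vanishes beyond 1, each true edge probability lies in $I_j(z_0)$. The expectation of a factor of $\Lambda(z_0,z)$ is largest when this probability equals $p_j$. Therefore
$$\mathbb E\Lambda(z_0,z)\le\prod_j\cos\delta_j\le\exp\Big(-\frac12\sum_j\delta_j^2\Big),\qquad\delta_j=\big|\arcsin\sqrt{p_j}-\arcsin\sqrt{p_j'}\big|.$$
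By Markov's inequality, $z_0$ is whp not discarded. This proves the first claim.

Now let $\operatorname{dist}(x,D)\le c_0$. There is a cap $\Theta$ of fixed aperture such that $x+s\theta\in D$ for $\theta\in\Theta$ and $s\in[a/2,2]$. Write $\Sigma^{-1}z=x'=x+te$, with $|e|=1$ and $t\ge C_0\varepsilon/3$. Put $h=c_2(t\wedge1)$ for a small constant $c_2$. The ratio $h/\varepsilon$ is as large as we wish if $C_0$ is large and $c_0$ is small.

Fix $m\ge0$ with $s_m\le1$. For a small constant $c_1$, at least half of $\Theta$ satisfies $|t-2s_m\theta\cdot e|\ge c_1$. For such $\theta$, and $w=x+s\theta$ with $|s-s_m|\le3h$, consider
$$|w-x'|-|w-x|=\frac{t(t-2s\,\theta\cdot e)}{|w-x'|+s}.$$
If $c_2$ is small, this has the sign of $t-2s_m\theta\cdot e$ and modulus at least $10h$. When the sign is positive, take $s\in[s_m-2h,s_m-h]$. When it is negative, take $s\in[s_m+2h,s_m+3h]$.

This defines a region of volume $\gtrsim h$. On it, the distances to $x$ and $x'$ lie on opposite sides of $[s_m,s_{m+1}]$, with margin $h\ge8\varepsilon$. Each labelled vertex in the region thus has $\delta_j\ge\Delta_m$. Since $k'\varepsilon\gtrsim\log n$, the Vapnik–Chervonenkis inequality provides $\gtrsim k'h$ such vertices, uniformly in all parameters. The regions for different $m$ have bounded overlap. By (5) and Lemma 2.1,
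$$\sum_j\delta_j^2\gtrsim k'\omega(h)\gtrsim(h/\varepsilon)\log n .$$
As $\Lambda(z,z_0)=\Lambda(z_0,z)^{-1}$, every such $z$ is discarded whp, and a label is returned. ∎

### B.3 A score adapted to the affinity

**Lemma B.1.** For every small $h$, there is a function $\psi(s,A)$ that is smooth in $s$, affine in $A$, and supported in $s\in[a-h,1+2h]$, such that:

1. the signed measure $\nu(ds)=\partial_1\psi(s,g(s))\,ds$ has total mass 1;
2. $\int\sup_{|s'-s|\le h}|\partial_1^l\psi(s',g(s))|\,ds\lesssim h^{1-l}$ for $l=0,1,2$;
3. $|\int\varphi(s)\psi(s,g(s))\,ds|\lesssim h^2\|\varphi'\|_\infty$ for every $C^1$ function $\varphi$;
4. $|\psi|\lesssim h/\omega(h)$ and $\int\sup_{|s'-s|\le h}\mathbb E\,\psi(s',A_s)^2ds\lesssim h^2/\omega(h)$, where $A_s\sim\mathrm{Ber}_{g(s)}$.

*Proof.* Call $m\ge0$ *good* if $\Delta_m>0$ and $\Delta_{m-2}+\dots+\Delta_{m+2}\le8\Delta_m$. The other indices $m\ge0$ contribute at most $\frac{25}{64}\sum_{m\ge-2}\Delta_m^2$ to the sum of squares. Also $\Delta_{-1}^2+\Delta_{-2}^2\le h\int_{a-2h}^aq'^2=o(h)$. By (5) and $\omega(h)\gtrsim h^2$,
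$$S:=\sum_{m\text{ good}}\Delta_m^2\gtrsim\omega(h)/h .$$

For good $m$, let $v_m$ be the maximum of $\sin2x$ on $[q(s_{m+3}),q(s_{m-2})]$. Recall that $g=\sin^2q$. The function $\sin2x$ is concave and 2-Lipschitz on $[0,\pi/2]$, and its maximum over any subinterval is at least a constant times the length. It follows that
$$\Delta_m\lesssim v_m,\qquad g(s_m)-g(s_{m+1})\asymp g(s_{m-2})-g(s_{m+3})\asymp\Delta_mv_m,$$
and that $g(1-g)\le v_m^2$ on $[s_{m-2},s_{m+3}]$.

Let $\chi_m$ be a smooth bump with values in $[0,1]$, equal to 1 on $[s_m,s_{m+1}]$ and supported in $(s_{m-1},s_{m+2})$, with $|\chi_m^{(l)}|\lesssim h^{-l}$. Put $g_m=\int\chi_mg/\int\chi_m$, and define
$$\psi(s,A)=\frac1Z\sum_{m\text{ good}}\frac{\Delta_m}{v_m}\chi_m(s)(A-g_m),\qquad Z=\sum_{m\text{ good}}\frac{\Delta_m}{v_m}\int\chi_m\,|dg|\asymp S.$$
Property 1 is an integration by parts. On $[s_{m-2},s_{m+3}]$ we have $|g-g_m|\lesssim\Delta_mv_m$. This gives property 2, and also property 3 because $\int\chi_m(g-g_m)=0$. On the same interval, $\mathbb E(A_s-g_m)^2\lesssim v_m^2$. The two quantities in property 4 are therefore $O(1/S)$ and $O(h/S)$. ∎

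Let $P,P'$ be layers of intensity $k'$. Assume that their labels $y=x+u$ are independent marks with $|u|\le\varepsilon$, computed without the edges between $P$ and $P'$. Let $\bar u(x)=\mathbb E[u\mid x]$ be the mean error in $P$. Write $y_j-y_i=\hat s_{ij}\hat\theta_{ij}$ in polar form. For a weight $W(x,s,\theta)$ bounded in $C^1$, and $i\in P'$, define
$$M_W(i;P)=\frac1{k'|\mathbb S^{d-1}|}\sum_{j\in P}\hat s_{ij}^{\,1-d}\,W(y_i,\hat s_{ij},\hat\theta_{ij})\,\psi(\hat s_{ij},A_{ij}).$$
With the weight of Lemma A.1, put
$$\hat{\mathcal E}(z)=\frac1{k'}\sum_{i\in P'}M_{W_z}(i;P).$$

**Lemma B.2.** Let $2\varepsilon\le h\le c$ and $k'\omega(h)\ge\log n$. Set
$$\tau=h^2+\frac{\varepsilon^2}h+h\sqrt{\frac{\log n}{k'\omega(h)}}.$$
Whp, uniformly for $x_i$ and $z$ in a bounded region,
$$M_W(i;P)=\iint W(x_i,s,\theta)\ \theta\cdot\big(\bar u(x_i+s\theta)-u_i\big)\,d\theta\,\nu(ds)+O(\tau),\tag{6}$$
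$$\hat{\mathcal E}(z)=\mathcal E(\bar u*\kappa_b)(z)+O_b\Big(h^2+\frac{\varepsilon^2}h+h\sqrt{\frac{\log n}{k'}}\Big).\tag{7}$$

*Proof.* If $x_j=x_i+s\theta$ with $s\ge a/2$, then $\hat s_{ij}=s+\theta\cdot(u_j-u_i)+O(\varepsilon^2)$. Since $\psi$ is affine in $A$, taking expectations replaces $A_{ij}$ by $g(s)$. Expand $\psi$ to first order in its first argument and integrate in polar coordinates.

By property 2, the Taylor remainder contributes $O(\varepsilon^2/h)$, and evaluating the weight at the true positions costs $O(\varepsilon h)$. By property 3, the term of order zero is $O(h^2)$. The first-order term is the integral in (6). Inequality (4) and property 4 bound the fluctuation, which proves (6).

Integrate the same expansion over $x_i$. By Lemma A.1 and property 1,
$$\mathbb E\hat{\mathcal E}(z)=\mathcal E(\bar u*\kappa_b)(z)+O_b(h^2+\varepsilon^2/h).$$
Given $P$ and its labels, the variables $M_{W_z}(i;P)$ are independent marks of $P'$. By (6) they are $O_b(h)$ whp. Their moments are polynomially bounded, so truncation at this level has a negligible effect on their means. By (4), $\hat{\mathcal E}(z)$ is within $O_b(h\sqrt{\log n/k'})$ of its conditional mean.

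That conditional mean is a sum $k'^{-1}\sum_{j\in P}F_j$ over a bounded region, where $|F_j|=O_b(h)$ by property 2 with $l=0$. A second use of (4) proves (7) at a fixed $z$. A fine grid and Lipschitz continuity give uniformity. ∎

### B.4 Proof of Proposition 3.4

Apply Proposition 3.3 successively to $O(1)$ fresh layers, enlarging the ball by $c_0$ each time. This gives a rule that labels any further vertex of $B_{30}$ with error $O(\varepsilon)$.

Condition on the layers used so far, and work in the frame $O$. The labels given to fresh vertices are independent marks. For the analysis, replace a missing or inaccurate label by the true position. Whp this changes none of the statistics below. Let $\bar u$ be the mean error, so that $\|\bar u\|_\infty\lesssim\varepsilon$.

Take three fresh layers $P^1,P^2,P^3$, and set $h=C_1\varepsilon$. Let $T=\int T_s\,\nu(ds)$. The total variation of $\nu$ is $O(1)$ by property 2.

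*Averaging twice.* Take $W=d\cdot\theta$, the unit vector multiplied by the dimension. Replace the label of $i\in P^2$ by $y_i+M_W(i;P^1)$. By (6), its error becomes $T\bar u(x_i)+O(\tau)$. Given $P^1$ and its labels, the new labels of $P^2$ are again independent marks, and we modify exceptional ones as above. The same update of $P^3$ against $P^2$ therefore gives
$$y_i'=x_i+T^2\bar u(x_i)+O(\tau).$$

*Removing the deformation.* Compute $\hat{\mathcal E}$ from the original labels of $P^1$ and $P^2$, and put $\hat U=\mathcal K\hat{\mathcal E}$ on $B_{25}$. By (7) and Lemma A.2,
$$\hat U=\bar u*\kappa_b-J+O_b(\tau),\qquad|J|\lesssim\varepsilon.$$
For $i\in P^3$ with $|y_i'|\le20.5$, output $y_i''=y_i'-T^2\hat U(y_i')$. Since $T$ fixes $J$, and $\bar u*\kappa_b$ is $O_b(\varepsilon)$-Lipschitz,
$$y_i''=x_i+J(x_i)+T^2(\bar u-\bar u*\kappa_b)(x_i)+O_b(\tau+\varepsilon^2).$$

First choose $b$ so that the third term is at most $\varepsilon/4$, by Lemma A.3. Next observe that
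$$\frac\tau\varepsilon\lesssim C_1^2\varepsilon+\frac1{C_1}+C_1\sqrt{\frac{\log n}{k'\omega(\varepsilon)}}.$$
Choose $C_1$, and then the constants in the statement, so that the last error term is at most $\varepsilon/8$. Finally, $\mathrm{id}+J$ is within $O(\varepsilon^2)$ of an isometry. ∎

### B.5 Proof of Proposition 3.6

*Rough distances.* Take layers $P_0,P_1$ of intensity $\asymp k$. For two vertices outside $P_0$ at distance $t$, divide their number of common neighbours in $P_0$ by its intensity. Whp the result is $\Gamma(t)+O(\sqrt{\log n/k})$, where
$$\Gamma(t)=\int g(|z|)g(|z-te_1|)\,dz.$$

Write $g(|z|)=\int\mathbf 1_{|z|\le s}\,\mu(ds)$ almost everywhere, and note that $\mu([1/2,1])>0$. Then $\Gamma$ is a mixture of intersection volumes of two balls, so it is non-increasing. Let $t\le1/4$, and let $s,s'\in[1/2,1]$ satisfy $|s-s'|\le t/2$. The corresponding spheres meet along the boundary of a disc of radius $\gtrsim1$, so the intersection volume decreases at rate $\gtrsim1$. By the Cauchy–Schwarz inequality, these pairs $(s,s')$ have $\mu\otimes\mu$-measure $\gtrsim t$. Hence $-\Gamma'(t)\gtrsim t$, and inverting $\Gamma$ estimates $t\wedge\frac14$ within $O((\log n/k)^{1/4})$.

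Let $\tilde d(i,j)$ be the smallest sum of these estimates along a path with at most 400 steps, where each step has estimate at most $1/5$ and the intermediate vertices belong to $P_1$. Whp $P_1$ is $O((\log n/k)^{1/d})$-dense. Thus $\tilde d$ is within $\varepsilon_0$ of every distance below 50, and it never underestimates by more than $\varepsilon_0$.

*A patch with accuracy $\sigma$.* Let $P_*$ and $P_\sharp$ have intensity $\asymp k$, and fix $v\in P_*$. Choose $d$ vertices of $P_1$ whose estimated distances to $v$ are close to 1 and whose mutual estimated distances are close to $\sqrt2$. Trilateration from this simplex makes $P_1$ an $O(\varepsilon_0)$-charted layer, with $v$ at the origin.

Apply Proposition 3.4 repeatedly, until the error is between $C_2\sigma$ and $2C_2\sigma$. In the $j$-th round from the end, use layers of intensity $k'=ck/j^2$. These intensities are summable. By (2), that round has
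$$k'\omega(\varepsilon)\gtrsim C_22^jj^{-2}\log n,$$
which suffices for large $C_2$. The frame drifts by $O(\varepsilon_0)$ in total. The same layers serve for all $v$.

As in B.4, we then have a rule that labels f[resh vertices of $B_{30}$ with error $O(\sigma)$. Work in its frame, and let $\bar u$ be its mean error. Apply (7) to two fresh layers of intensity $\asymp k$, with $b=1$ and $h=\sigma^{3/4}$. Since $\log n/k\lesssim\sigma$,
$$\hat U:=\mathcal K\hat{\mathcal E}=\bar u*\kappa-J+O(\sigma^{5/4}),\qquad |J|\lesssim\sigma.$$
Note that $\sigma^{1/4}\lesssim\varepsilon_0$.

*Beacons.* For $w\in P_*$, let $\pi_w(j)$ be proportional to the value of $\kappa$ at radius $\tilde d(w,j)$. If all these values vanish, set $b_w=x_w$. Let $k_\sharp$ be the intensity of $P_\sharp$. Whp, $\pi_w$ is within $O(\varepsilon_0)$ in $\ell^1$ of the weights $\kappa(x_j-x_w)/k_\sharp$. By (4), $|b_w-x_w|\lesssim\varepsilon_0$.

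Let $N_v=\{w\in P_*:\tilde d(v,w)\le3\}$, and label $P_\sharp$ by the rule above. For $w\in N_v$, the same comparison of weights and (4) give
$$\bar y_w:=\sum_j\pi_w(j)y_j=b_w+(\bar u*\kappa)(x_w)+O(\sigma\varepsilon_0).$$
Put $\phi_v(w)=\bar y_w-\hat U(\bar y_w)$. Since $\bar u*\kappa$ is $O(\sigma)$-Lipschitz,
$$\phi_v(w)=b_w+J(b_w)+O(\sigma\varepsilon_0).$$
This is an isometry up to $O(\sigma\varepsilon_0)$.

Whp, only vertices at bounded Euclidean distance from $v$ affect the construction. Also, whp two vertices at distance $t$ are joined by $O(t+1)$ edges, since vertices within distance $1/4$ have a common neighbour. We enforce locality by running the construction on the graph ball of radius $2K$. For large $K$, whp this does not change the output. ∎

### B.6 Proof of Proposition 3.7

A *chain* is a sequence of charts $\phi_0,\dots,\phi_p$ with centres $v_t$ and radii $\ell_t\ge2$, such that $\ell_t/2\le\ell_{t+1}\le\ell_t$ and
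$$|\phi_t(v_{t+1})-\phi_t(v_t)|\le0.4\ell_t.$$
This observable condition holds when $|b_{v_{t+1}}-b_{v_t}|\le\ell_t/3$, and it implies $|b_{v_{t+1}}-b_{v_t}|\le\ell_t/2$.

**Lemma B.3.** Suppose that all charts of a chain have accuracy $\eta\le\varepsilon_0$, and that $\sum_t\eta/\ell_t\lesssim1$. One can then label $v_p$ in the frame of $\phi_0$ with error
$$O\Big(\eta\sum_{t\le p}\big(1+|b_{v_p}-b_{v_t}|/\ell_t\big)\Big).$$

*Proof.* By linear programming, find an affine map $F_t$ minimizing the largest coordinate of $|F_t\phi_{t+1}-\phi_t|$ on the common vertices. The minimum is $O(\eta)$. Let $\Sigma_t$ be the similarity approximated by $\phi_t$, and put $E_t=\Sigma_t^{-1}F_t\Sigma_{t+1}$.

The common beacons are $O(\varepsilon_0)$-dense in a ball of radius $\ell_t/2$. Hence
$$|E_tz-z|\lesssim\eta\big(1+|z-b_{v_t}|/\ell_t\big),\qquad\operatorname{Lip}(E_t)\le1+C\eta/\ell_t.$$
Output $F_0\cdots F_{p-1}\phi_p(v_p)$. The product of the Lipschitz constants is bounded, so telescoping proves the claim. ∎

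Fix a centre $v$, and put $\delta=m^2\varepsilon_0/\ell$. The assumption on $m$ gives $\delta=o(1)$ and $m^3\delta\le1$.

*A pilot chart.* Every beacon within $3m\ell$ of $b_v$ is reached by a chain of at most $20m$ old charts, found by breadth-first search. Lemma B.3 gives labels $y_w$, which we translate so that $y_v=0$. For a suitable isometry $O_v$,
$$u_w:=\lambda O_vb_w-y_w=O(m^2\eta).$$
For $z\in B_{2m\ell}$, define
$$\alpha_w(z)=\frac{\kappa_{\ell/5}(z-y_w)}{\sum_{w'}\kappa_{\ell/5}(z-y_{w'})},\qquad Y=\sum_w\alpha_wy_w,\qquad U=\sum_w\alpha_wu_w.$$
The labels are within $O(\delta\ell)$ of the Poisson points $\lambda O_vx_w$. By (4), the kernel sums over these points and their derivatives have relative fluctuations $O(\sqrt{\log n/(k\ell^d)})=O(\delta)$. Therefore
$$|Y(z)-z|\lesssim\delta\ell,\qquad|DY-I|\lesssim\delta,\qquad\sum_w|\nabla\alpha_w|\lesssim\frac1\ell,\qquad|DU|\lesssim\frac{m^2\eta}\ell\le\delta.\tag{8}$$

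*Measuring its strain.* For beacons at distance at most $\ell$, let $D_{ww'}$ be the average of $|\phi_w(w')-\phi_w(w)|^2$ and $|\phi_{w'}(w)-\phi_{w'}(w')|^2$. Write
$$D_{ww'}=\lambda^2|b_w-b_{w'}|^2+\zeta_{ww'},\qquad|\zeta_{ww'}|\lesssim\ell\eta.$$
For coefficient vectors $f,f'$ with zero sums, put
$$\mathcal B(f,f')=-\frac12\sum_{w,w'}f_wf'_{w'}\big(D_{ww'}-|y_w-y_{w'}|^2\big).$$
For any points $p_w$, we have $-\frac12\sum f_wf'_{w'}|p_w-p_{w'}|^2=(\sum f_wp_w)\cdot(\sum f'_wp_w)$. Combined with (8), this identity gives
$$\hat{\mathcal E}_{il}(z):=\tfrac12\mathcal B(\partial_i\alpha(z),\partial_l\alpha(z))=\mathcal E(U)_{il}(z)+\xi_{il}(z)+O(\delta m^2\eta/\ell),$$
where
$$\xi_{il}=-\frac14\sum_{w,w'}\partial_i\alpha_w\,\partial_l\alpha_{w'}\,\zeta_{ww'}=O(\eta/\ell).$$
Similarly, the vector $\hat u_w$ with coordinates $\mathcal B(\mathbf 1_w-\alpha(y_w),\partial_i\alpha(y_w))$ satisfies
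$$\hat u_w=u_w-U(y_w)+O(\eta+\delta m^2\eta).$$

For $|y_w|\le1.5m\ell$, define the new chart by
$$\phi_v'(w)=y_w+\hat u_w+\mathcal K\hat{\mathcal E}(y_w),$$
with $\mathcal K$ taken on $B_{2m\ell}$. Since $m^3\delta\le1$, Lemma A.2 yields
$$\phi_v'(w)=\lambda O_vb_w-J(y_w)+\mathcal K\xi(y_w)+O(\eta),\qquad|J|\lesssim m^2\eta.\tag{9}$$

*Controlling the noise.* Define a field $\xi^*$ on $\mathbb R^d$ by the formula for $\xi$, with $\lambda x_w$ in place of $y_w$. Set it to zero where it is undefined or where its Frobenius norm exceeds $C\eta/\ell$. This field does not depend on $v$. On the event that the old atlas is accurate, $\xi$ and $\xi^*$ agree up to $O(\delta\eta/\ell)$ after the change of frame. Replacing one by the other in (9) costs $O(m\delta\eta)=O(\eta)$.

The law of the configuration is invariant under Euclidean isometries, and the old atlas sees only the marked graph. Hence $\xi^*$ is stationary and isotropic, which forces
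$$\mathbb E\xi^*(z)=\mu I,\qquad|\mu|\lesssim\eta/\ell,$$
for a deterministic $\mu$. Edges have length at most 1, so locality shows that $\xi^*$ has range of dependence $O(\ell)$.

By equivariance, we may evaluate $\mathcal K(\xi^*-\mu I)$ in the true frame. Fix the centre of the ball and the evaluation point $z$. Partition space into cubes of side $C\ell$, indexed by $j\in\mathbb Z^d$, with $z$ in cube $0$. By the kernel bound, cube $j$ contributes a centred variable bounded by $C\eta(1+|j|)^{1-d}$, and only $|j|\lesssim m$ contributes. Within each of the $2^d$ parity classes, these variables are independent. Because $d\ge2$,
$$\sum_{|j|\lesssim m}(1+|j|)^{2-2d}\lesssim\log m\lesssim\log n.$$
Hoeffding's inequality gives $|\mathcal K(\xi^*-\mu I)(z)|\lesssim\eta\log n$ whp. A fine grid and the bounds on the kernel and its gradient make this uniform in the centre and in $z$.

Since $\mathcal K(\mu I)(z)=\mu z$, equation (9) becomes
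$$\phi_v'(w)=(1+\mu)(\mathrm{id}-J)(\lambda O_vb_w)+O(\eta\log n).$$
The terms neglected here are $O(m^3\eta^2/\ell)=O(\eta)$, and so is the distance from $\mathrm{id}-J$ to an isometry. This proves the accuracy claim with $\lambda'=\lambda(1+\mu)$.

For locality, allow only old charts centred within $Km\ell/2$ hops of $v$. Whp this includes all those used above. The new rule sees at most $Km\ell/2+K\ell\le Km\ell$ hops. ∎

Each application shrinks the ball on which the atlas is accurate by $O(m\ell)$, and adds $n^{-B}$ to the failure probability. Both effects are harmless, since the radii used below are at most $L\le\sqrt n$.

### B.7 Proof of Theorem 3.1

Reserve $O(1)$ layers of intensity $\asymp k$ for part D of the procedure. They are ignored until then.

*Atlases at all radii.* Put $\rho_0=2$ and $\rho_{j+1}=\frac12\rho_j(\rho_j/\varepsilon_0)^{1/5}\ge\rho_j^{6/5}$. Proposition 3.7 reaches $\rho_{j+1}$, and every radius in $[2\rho_j,2\rho_{j+1}]$, from $\rho_j$. Each $\ell\in[4,L]$ is thus reached in $O(\log\log n)$ rounds, with accuracy
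$$\eta\le\sigma\varepsilon_0(C\log n)^{O(\log\log n)}\le\sigma/\log n.$$
The last inequality is the degree assumption. All dilations are $1+O(\sigma)$.

*Recognizing the interior.* Flag a vertex if its degree into $P_0$, divided by the intensity, is less than
$$\int g(|z|)dz-\frac12\int_{z_1>1/2}g(|z|)dz.$$
Whp every vertex within $1/2$ of $\partial\Omega$ is flagged, and no vertex farther than 1 is. The hop distance $H(v)$ to the flagged set then satisfies $H(v)+1\asymp\operatorname{dist}(x_v,\partial\Omega)+1$.

Call a chart of radius $\ell$ *certified* if $H(v)\ge C_3\ell$. For large $C_3$, a certified chart computed from the observed graph coincides with the chart computed on $\mathbb R^d$. Conversely, every chart centred at depth at least $C_4\ell$ is certified.

*Merging.* Let $v_0\in P_*$ maximize $H$, so that it has depth $\gtrsim L$. Take $\ell_0=c_3L$ and $\ell_t=(1-c_4)^t\ell_0$, stopping at some $\ell_p\in[4,8]$. Here $c_3$ is small and $c_4$ is much smaller. The assumption $r\le c$ ensures that $\ell_0\ge16$.

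Let $v\in P_*$ have depth at least a large constant. Take $v_p=v$. For $0<t<p$, choose $v_t$ within $O(\varepsilon_0)$ of
$$x_v+\frac{\ell_t-\ell_p}{\ell_0-\ell_p}(x_{v_0}-x_v).$$
Depth is concave on $\Omega$, so these charts are certified. They form a chain when $c_4$ is small. Dynamic programming therefore finds some certified chain from $v_0$ to $v$ with these radii.

Every such chain has $|b_v-b_{v_t}|\lesssim\ell_t$ and $p\lesssim\log n$. Lemma B.3 labels all these beacons within $O(\sigma)$ of $\Sigma b_v$, for one similarity $\Sigma$ of ratio $1+O(\sigma)$.

For each certified chart of Proposition 3.6 whose beacons all have global labels, fit an affine map from the chart to those labels. Apply it to the nearby vertices of $P_\sharp$. This labels, with error $O(\sigma)$, all vertices of $P_\sharp$ deeper than some constant.

*Reaching all vertices.* Apply Proposition 3.3 successively to the reserved layers, taking $D$ to be an inner cube. After $O(1)$ steps, $D=\Omega$. Label two further layers $P',P''$ in turn. Then label every vertex outside $P'\cup P''$ from its edges to $P''$, which have not been used. By (2), the proposition applies at each step with $\varepsilon=O(\sigma)$. We obtain
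$$\max_{i\le n}|y_i-\Sigma x_i|\lesssim\sigma.$$

*Fitting the cube.* Search a polynomially fine grid of similarities for one, say $\Sigma'$, that maps all $y_i$ into $\Omega$ and has the largest ratio. Then $\Sigma'\Sigma$ has ratio at least $1-C\sigma/L$, and it maps every $x_i$ within $O(\sigma)$ of $\Omega$.

Fix a small $\gamma>0$. Since $k\sigma\gtrsim\log n$, whp for every face and every corner of that face, some point lies within $C\sigma$ of the face and within $\gamma L$ of the corner in each coordinate. Consider a direction making an angle $\vartheta\le\arccos(d^{-1/2})$ with the nearest coordinate axis. The width of the sample in this direction is at least
$$L\big(\cos\vartheta+(1-2\gamma)\sin\vartheta\big)-C\sigma\ge L(1+c\vartheta)-C\sigma .$$
It follows that the ratio of $\Sigma'\Sigma$ is $1+O(\sigma/L)$, and that each row of its orthogonal part is within $O(\sigma/L)$ of a signed coordinate vector. The points near opposite faces then fix its translation within $O(\sigma)$.

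Thus $\Sigma'\Sigma$ is within $O(\sigma)$ of a symmetry of $\Omega$. Return $\hat X_i=r\Sigma'y_i$. Only polylogarithmically many atlases are computed, each in polynomial time. ∎

## Appendix C. Proofs of the lower bounds

### C.1 Proof of Theorem 4.1

By Lemma 2.1, we can choose $t\asymp\sigma$ such that $1/(rt)$ is an even integer and $k\mathcal H(t)\le\frac1{16}\log n$. Cut the cube into slabs of width $rt$ orthogonal to $e_1$.

For $i\le m=\lceil n^{1/4}\rceil$, write $X_i=Z_i+\beta_irte_1$, where $Z_i$ is uniform on alternate slabs and $\beta_i$ is an independent fair bit. Reveal all $Z_i$, and all $X_j$ with $j>m$. It suffices to show that the probability of recovering every bit tends to zero. Indeed, if $d_\infty(\hat X,X)<rt/2$, then one of the finitely many estimators $Q^{-1}\hat X$ recovers them.

Resample the edges among the first $m$ vertices as if all bits were zero. The expected squared Hellinger distance between the two conditional laws is $O(m^2r^d\mathcal H(t))=o(1)$. We may therefore work in the modified experiment, where the bits are $m$ conditionally independent testing problems.

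Put
$$f_z(x)=\sin^2\big(q(|x-z|/r)-q(|x-z-rte_1|/r)\big).$$
Its integral in either variable is at most $r^d\mathcal H(t)\le\log n/(16n)$. The squared Hellinger affinity in problem $i$ is $R(Z_i)$, where $R(z)=\prod_{j>m}(1-f_z(X_j))$. By Le Cam's inequality, the Bayes error is at least $R(Z_i)/4$.

Let $\bar R$ be the average of $R$ under the law of $Z_1$. Given $(X_j)_{j>m}$, the probability of recovering all bits is at most $(1-\bar R/4)^m$. We have
$$\mathbb E\bar R\ge\Big(1-\frac{\log n}{16n}\Big)^n\ge n^{-1/8}.$$
Changing one $X_j$ changes $\bar R$ by $O(\log n/n)$. The Efron–Stein inequality gives $\operatorname{Var}\bar R\lesssim\log^2n/n$. Hence $\bar R\ge n^{-1/8}/2$ with probability tending to one. On this event, the probability of success is at most $\exp(-n^{1/8}/8)$. ∎

### C.2 Proof of Proposition 4.2

Let $t=c'r/\sqrt n$ and $\varphi(x)=x+t\sin(2\pi x/r)$. This increasing map preserves $[0,1]$ and commutes with translation by $r$. The samples $X$ and $\varphi(X)$ therefore generate the same graph. The density of $\varphi(X_1)$ is $1+O(t/r)$, so the laws of the two samples are at total variation distance $O(c')$.

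Suppose that an estimator has error below $t/4$ with probability greater than $3/4$. For small $c'$, it is then within $t/4$ of both $X$ and $\varphi(X)$, up to reflection, with probability at least $1/4$. This is impossible for large $n$, because $d_\infty(\varphi(X),X)>t/2$ with probability tending to one. ∎
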